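\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Integer parts of geometric progressions]{On the completeness of integer parts of geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B13, 11A63, 28A80}
\keywords{Complete sequence, beta-expansion, non-integer base}

\begin{abstract}
Let $t>0$ and $q>1$. The sequence $(\lfloor tq^{n}\rfloor)_{n=1}^{\infty}$ is called complete if every sufficiently large integer is a sum of terms with distinct indices. Graham conjectured that it is complete whenever $q<\frac{1+\sqrt5}{2}$, and Geneson recently found a counterexample. We prove that the conjecture is nevertheless true outside a closed set of pairs $(t,q)$ of Lebesgue measure zero. Moreover, for almost every $q\in(1,\frac{1+\sqrt5}{2})$ we give a criterion valid for all $t>0$: the sequence is complete if and only if its subset sums meet every residue class modulo $60$. For the same $q$, congruences are the only obstruction to the completeness of any sequence of non-negative integers of the form $tq^{n}+O(1)$.
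\end{abstract}

\maketitle

\section{Introduction}

Let $(a_n)_{n=1}^{\infty}$ be a sequence of non-negative integers. For $1\le m<n\le\infty$ we write $P[m,n)$ for the set of finite sums
$$\sum_{m\le i<n}\epsilon_i a_i,\qquad \epsilon_i\in\{0,1\}.$$
The sequence is \textit{complete} if $P[1,\infty)$ contains every sufficiently large integer. Our subject is the sequence
$$S(t,q)=(\lfloor tq^{n}\rfloor)_{n=1}^{\infty},\qquad t>0,\ q>1.$$
Throughout, $G=\frac{1+\sqrt5}{2}$, and ``almost every'' refers to Lebesgue measure.

Graham \cite{Graham71} asked for which pairs $(t,q)$ the sequence $S(t,q)$ is complete, and conjectured that it is complete for all $t>0$ when $1<q<G$. The question and the conjecture were repeated by Erd\H{o}s and Graham \cite[p.~57]{EG}, and the question is Problem 349 in Bloom's list of Erd\H{o}s problems. The following theorem collects results of Graham \cite{Graham64}, van Doorn \cite{vD} and Geneson \cite{Geneson}.

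\begin{thm}
\label{known}
\begin{itemize}
\item If $t<1$ and $1<q\le 5^{1/3}$, then $S(t,q)$ is complete \cite{Graham64}.
\item If $q\ge G$ and $t\ge 3/G^{2}$, then $S(t,q)$ is not complete \cite{vD}.
\item If $1<q\le 1+(\lceil t\rceil+2\lceil\sqrt t\,\rceil)^{-1}$, then $S(t,q)$ is complete \cite{vD}.
\item There exist $t>0$ and $q\in(1,G)$ for which $S(t,q)$ is not complete \cite{Geneson}.
\end{itemize}
\end{thm}

Together, \cite{Graham64} and \cite{vD} answer Graham's question for $q\ge G$. For a given $q<G$ their positive results, including the computer-assisted ones in \cite{vD}, cover only a bounded range of $t$. There are also general criteria for completeness, due to Cassels \cite{Cassels}, Bergelson and Simmons \cite{BerSim} and Fan \cite{Fan}. These need an interval $[N,2N]$ to contain several terms on average, whereas for $q>\sqrt2$ the average is less than two. To our knowledge, there was no $q\in(\sqrt2,G)$ for which $S(t,q)$ was known to be complete for almost every $t$. Our main result is the following.

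\begin{thm}
\label{main}
There is a set $\mathcal Q\subset(1,G)$ of full measure with the following property. For every $q\in\mathcal Q$ and every $t>0$, the sequence $S(t,q)$ is complete if and only if its subset sums meet every residue class modulo $60$.
\end{thm}

\begin{cor}
\label{main cor}
For every $t>0$, the sequence $S(t,q)$ is complete for almost every $q\in(1,G)$. For every $q\in\mathcal Q$, it is complete for almost every $t>0$.
\end{cor}

Thus Graham's conjecture, though false as stated, holds almost everywhere, and by Theorem \ref{known} the constant $G$ cannot be increased. Combined with \cite{Graham64} and \cite{vD}, this answers Graham's question up to a set of measure zero. We do not determine the exceptional pairs, and the proof does not exhibit any particular element of $\mathcal Q$.

We now describe the method. It starts from the branching tree of the expansions of a point in base $q$, introduced by Sidorov \cite{Sid} and developed by Baker \cite{Baker}. From \cite{Baker} we take the following scheme: force every orbit into a well chosen subinterval $J$ of the switch region, study a property that passes from a point to the points further along its tree, and obtain a contradiction from a full binary subtree. Our property is that of lying in a gap between the sums of distinct powers of $q$. When $q<G$ every branch keeps bifurcating, as was shown in \cite{EJK90}. We prove that the two branches at a bifurcation can be chosen so that they move at different speeds as $q$ varies. This has two opposing consequences for typical $q$. A single gap produces exponentially many gaps. On the other hand, a projection theorem of Bourgain \cite{Bourgain}, in a form due to Shmerkin \cite{Shmerkin}, lets us repeatedly lower the exponential growth rate of the number of gaps. So only exponentially small gaps survive.

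Gaps between sums of distinct powers have been studied in their own right. They tend to zero when $q<\sqrt2$ and $q^2$ is not a Pisot number \cite{EJK98,Feng}; see \cite{BenSol} for a discussion of larger $q$. For our problem a rate is essential, because rounding can move a sum of $n$ terms by a distance of order $n$. Even with an exponential rate we only locate subset sums up to an error of this size. A separate Fourier argument reduces the error to a constant, and a combinatorial argument then removes it.

Section \ref{prelim} contains the branching argument and the projection estimate, and Section \ref{proof} contains the proofs of Theorem \ref{main} and Corollary \ref{main cor}. In Section \ref{general} we treat arbitrary roundings of $tq^n$, and show that the counterexamples to Graham's conjecture lie in a closed set of measure zero. Section \ref{open} lists some questions that remain.

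\section{Preliminaries}
\label{prelim}

We write $\|x\|$ for the distance from $x$ to the nearest integer and $|E|$ for the Lebesgue outer measure of $E$. If $E$ is a bounded subset of $\mathbb R$ or $\mathbb R^2$, then $N_\delta(E)$ is the least number of intervals or axis-parallel squares of side $\delta$ that cover $E$. We say that $E\subset\mathbb R$ is \textit{$K$-dense} in an interval $I$ if $\dist(x,E)\le K$ for all $x\in I$.

Our first two lemmas are classical.

\begin{lemma}
\label{gap lemma}
Let $K\ge0$ and $b_1,\dots,b_n\ge0$ satisfy $b_i\le K+\sum_{j<i}b_j$ for each $i$, and let $P$ be the set of subset sums of $b_1,\dots,b_n$. Then $P+[0,K]=[0,K+\sum_{i\le n} b_i]$. If $b_{i+1}\le 2b_i$ for each $i$, then the hypothesis holds with $K=b_1$.
\end{lemma}

Both assertions follow by induction. The next lemma is the argument of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane}.

\begin{lemma}
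\label{EK}
For almost every $\beta>1$ there exist $\rho,c>0$ such that, for all large $m$ and all $\xi\in[1,\beta]$, at least $cm$ of the integers $0\le i<m$ satisfy $\|\xi\beta^i\|\ge\rho$.
\end{lemma}

\begin{proof}
Restrict $\beta$ to an interval $[\beta_0,\beta_1]\subset(1,\infty)$. Write $\xi\beta^i=K_i+e_i$ with $K_i\in\mathbb Z$ and $|e_i|\le\frac12$. The mean value theorem, applied to $(x,y)\mapsto y^2/x$, gives
$$|K_{i+2}-K_{i+1}^2/K_i|\le C\max\{|e_i|,|e_{i+1}|,|e_{i+2}|\}$$
with $C=C(\beta_1)$. Put $\rho=1/(2C)$. Given $K_i$ and $K_{i+1}$, there are at most $C+1$ possibilities for $K_{i+2}$, and at most one if the three errors are smaller than $\rho$ in modulus. So the pairs $(\xi,\beta)$ for which $|e_i|\ge\rho$ holds for fewer than $cm$ indices $i<m$ give rise to
$$O\Big((C+1)^{3cm}\sum_{j\le cm}\binom mj\Big)$$
sequences $(K_0,\dots,K_{m-1})$. For small $c$ this is $O(\beta_0^{m/2})$. Since $\beta=K_{m-1}/K_{m-2}+O(\beta_0^{-m})$, the corresponding $\beta$ form a set of measure $O(\beta_0^{-m/2})$. Now apply the Borel--Cantelli lemma.
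\end{proof}

\subsection{Branching argument}
\label{branching}
It is convenient to use the parameter $\lambda=1/q\in(1/G,1)$ and the digits $\pm1$. For a finite or infinite word $d=(d_i)$ in these digits let
$$\pi_\lambda(d)=\sum_{i\ge1}d_i\lambda^i,\qquad s_\lambda(d)=\frac{\partial}{\partial\lambda}\pi_\lambda(d).$$
We call $s_\lambda(d)$ the \textit{slope} of $d$. An infinite word $d$ is an \textit{expansion} of $x$ if $\pi_\lambda(d)=x$. Every $x\in[-M_\lambda,M_\lambda]$ has an expansion, where $M_\lambda=\lambda/(1-\lambda)$. For a word $w$ of length $m$ we put
$$T_{\lambda,w}(x)=\lambda^{-m}(x-\pi_\lambda(w)).$$
This is the result of applying the maps $x\mapsto x/\lambda-w_i$ in turn.

Both digits can begin an expansion of $x$ precisely when $x$ lies in the \textit{switch region} $|x|\le\lambda(M_\lambda-1)$. The inequality $\lambda>1/G$ is equivalent to $\lambda/(1+\lambda)<\lambda(M_\lambda-1)$, that is, to the orbit $\{\pm\lambda/(1+\lambda)\}$ of period two lying in the interior of the switch region. Consequently every point of $(1/G,1)$ is interior to a compact interval $\Lambda\subset(1/G,1)$ for which there are constants $\tau$ and $R$ satisfying
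\begin{equation}
\label{constants}
\frac{\lambda}{1+\lambda}<\tau\quad\text{and}\quad 1+\frac{\tau}{\lambda}<R<M_\lambda\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Countably many such intervals cover $(1/G,1)$. We fix one of them, and let
$$J=[-\tau,\tau],\qquad W=[-R,R],\qquad R'=\max_{\lambda\in\Lambda}\max\Big\{1+\frac\tau\lambda,\ \frac R\lambda-1\Big\}.$$
By (\ref{constants}) we have $R'<R$. We also fix $A\ge2$ such that $2M_\lambda\le A$ and $|s_\lambda(d)|\le A$ for all $\lambda\in\Lambda$ and all words $d$.

We say that the digit $1$ is \textit{allowed} at $x\in W$ if $x\ge-\tau$, and that $-1$ is allowed if $x\le\tau$. Thus both digits are allowed on $J$, and exactly one is allowed elsewhere in $W$. The map belonging to an allowed digit sends $x$ into $[-R',R']$. Given $\lambda\in\Lambda$, a word is \textit{admissible for $x$} if each of its digits is allowed at the point to which it is applied. These words form the branching tree that we shall use. An infinite admissible word has a bounded orbit, and is therefore an expansion of $x$.

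\begin{lemma}
\label{reach}
There exists $b\in\mathbb N$ such that, for all $\lambda\in\Lambda$ and $x\in W$, some admissible word $w$ of length at most $b$ satisfies $T_{\lambda,w}(x)\in J$.
\end{lemma}

\begin{proof}
If $\tau<x\le R$, then $-\tau<x/\lambda-1\le x-(R-R')$ by (\ref{constants}). So repeated use of the digit $1$ brings $x$ into $J$ in boundedly many steps. The case $x<-\tau$ is symmetric.
\end{proof}

The next lemma is a transversality estimate in the spirit of \cite{Solomyak}. It concerns one particular pair of expansions, and for this pair it holds throughout $(1/G,1)$.

\begin{lemma}
\label{transversal}
Let $\lambda\in\Lambda$ and $x\in J$. There are infinite words $d$ and $e$, admissible for $x$, such that $|s_\lambda(d)-s_\lambda(e)|\ge1$.
\end{lemma}

\begin{proof}
Let $d$ use the digit $1$ whenever it is allowed, and let $e$ use $-1$ whenever it is allowed. Then $d_1=1$ and $e_1=-1$. Suppose that $d$ uses $-1$ at a point $y$, so that $y<-\tau$, and then uses $1$. The next point of the orbit is
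$$\frac{y}{\lambda^2}+\frac1\lambda-1<-\frac{\tau}{\lambda^2}+\frac1\lambda-1<-\tau,$$
where the last inequality is equivalent to $\tau>\lambda/(1+\lambda)$. So the next digit is $-1$. It follows that two consecutive digits of $d$ can both equal $1$ only within its initial run of $1$'s. This run is finite because $x\ne M_\lambda$. The symmetric statements hold for $e$. Let $k$ be the length of the longer of the two initial runs.

Put $f(z)=\sum_{i\ge1}(d_i-e_i)z^i$ and write $(1+z)f(z)=\sum_{i\ge1}c_iz^i$. Then $c_1=2$, and
$$c_i=(d_{i-1}+d_i)-(e_{i-1}+e_i)\qquad\text{for } i\ge2.$$
Hence $c_i\ge0$ for $i\le k$ and $c_i\le0$ for $i>k$. Since $f(\lambda)=0$,
$$\lambda(1+\lambda)f'(\lambda)=\sum_{i\ge1}ic_i\lambda^i=\sum_{i\ge1}(i-k-1)c_i\lambda^i\le-2k\lambda.$$
Therefore $|f'(\lambda)|\ge2/(1+\lambda)\ge1$.
\end{proof}

We can now find a full binary subtree whose branches have well separated slopes.

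\begin{prop}
\label{tree}
There exists $L\in\mathbb N$ with the following property. For all $\lambda\in\Lambda$ and $x\in W$ there is a continuous map $\omega\mapsto d(\omega)$, from $\{0,1\}^{\mathbb N}$ to the infinite words admissible for $x$, such that
\begin{equation}
\label{separation}
|s_\lambda(d(\omega))-s_\lambda(d(\omega'))|\ge\lambda^{jL}
\end{equation}
whenever $\omega$ and $\omega'$ first differ in position $j$. If $\omega$ is chosen by tossing a fair coin, then the distribution $\nu_{\lambda,x}$ of $s_\lambda(d(\omega))$ satisfies
\begin{equation}
\label{frostman}
\nu_{\lambda,x}(I)\le2|I|^{1/L}\qquad\text{for every interval }I.
\end{equation}
\end{prop}

\begin{proof}
If $we$ and $we'$ are expansions of the same point and $w$ has length $n$, then $\pi_\lambda(e)=\pi_\lambda(e')$, and so
\begin{equation}
\label{prefix}
s_\lambda(we)-s_\lambda(we')=\lambda^n(s_\lambda(e)-s_\lambda(e')).
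\end{equation}
Choose $L$ such that $(4A+1)\lambda^{L}\le\lambda^b$ on $\Lambda$.

Let $w$ be an admissible word of length $n$. By Lemma \ref{reach}, Lemma \ref{transversal} and (\ref{prefix}), it has two infinite admissible extensions whose slopes differ by at least $\lambda^{n+b}$. Call their prefixes of length $n+L$ the \textit{children} of $w$. By (\ref{prefix}), two infinite admissible extensions of the same child have slopes differing by at most $2A\lambda^{n+L}$. So infinite admissible extensions of different children have slopes differing by at least
$$\lambda^{n+b}-4A\lambda^{n+L}\ge\lambda^{n+L}.$$
Start from the empty word and let $\omega_j$ select the child at step $j$. This defines $d(\omega)$ and proves (\ref{separation}).

Since $\lambda>\frac12$, an interval of length at most $2^{-jL}$ contains slopes from at most one cylinder of length $j$. It therefore has measure at most $2^{-j}$, and (\ref{frostman}) follows.
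\end{proof}

By compactness, every point of $\supp\nu_{\lambda,x}$ is the slope of an infinite word admissible for $x$.

\subsection{A projection estimate}
For $s\in\mathbb R$ let $p_s(u,v)=u-sv$. We use the following special case of \cite[Theorem~1.7]{Shmerkin}, which refines the projection theorem of \cite{Bourgain}.

\begin{thm}
\label{projection thm}
For every $\kappa>0$ there exists $\gamma_0>0$ such that the following holds for every $A\ge1$ and every $\delta=2^{-m}$ that is sufficiently small in terms of $\kappa$ and $A$. Let $X\subset[0,1]^2$ be a union of $N\ge1$ dyadic squares of side $\delta$, and suppose that $|X\cap B|\le\delta^\kappa|X|$ for every disc $B$ of radius $|X|^{1/2}$. Let $\nu$ be a probability measure on $[-A,A]$ with $\nu(I)\le2|I|^\kappa$ for every interval $I$. Then there exists $s\in\supp\nu$ such that
$$N_\delta(p_s(X))\ge\delta^{-\gamma_0}N^{1/2}.$$
\end{thm}

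We shall not have direct control over the concentration of our planar sets. What we shall know is that their projections have regularly spaced gaps, and the next proposition shows that this is enough.

\begin{prop}
\label{projection prop}
Let $\sigma,D_0\in(0,1]$ and $A\ge1$. There exists $\gamma\in(0,D_0]$ such that the following holds for all sufficiently small $\delta>0$. Let $\nu$ be a probability measure on $[-A,A]$ with $\nu(I)\le2|I|^\sigma$ for every interval $I$, and let $F\subset[-1,1]^2$. Suppose that, for each $s\in\supp\nu$, every closed interval of length $A\delta$ contains a point at distance at least $\delta^{1+\gamma}$ from $p_s(F)$. Then
$$N_\delta(F)\le\max\Big\{\delta^{-D_0},\ \delta^{\gamma}\max_{s\in\supp\nu}N_\delta(p_s(F))^2\Big\}.$$
\end{prop}

\begin{proof}
Let $\kappa=\sigma D_0/8$, let $\gamma_0$ be given by Theorem \ref{projection thm}, and put $\gamma=\min\{\gamma_0,\kappa/4\}$ and $\eta=\delta^\gamma/2$. Implied constants in this proof depend only on $A$. We first use a second moment argument, of the kind that goes back to Kaufman \cite{Kaufman}, to show that
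\begin{equation}
\label{nonconcentration}
N_\delta(F\cap Q)=O(\eta^{-3}\ell^{2-\sigma/2})
\end{equation}
for every axis-parallel square $Q$ of side $\ell\delta$, where $\ell\ge1$.

To prove this, dilate $F$ and $Q$ by the factor $1/\delta$, keeping the same names. Partition $\mathbb R$ into intervals of length $3A$. For each $s\in\supp\nu$, choose in the middle third of each interval a point at distance at least $\eta$ from $p_s(F)$. The hypothesis provides distance $2\eta$, and $F$ is bounded, so one choice serves for all nearby $s$. We may therefore take the choices to be constant on the members of a finite Borel partition of $\supp\nu$. Let $U_s$ be the union of the intervals of length $\eta$ centred at the chosen points, and let
$$g_s=1-\frac{3A}{\eta}\mathbf 1_{U_s}.$$
This function has integral zero over each interval of the partition. Thus, for every interval $I$,
\begin{equation}
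\label{g bounds}
\|g_s\|_\infty=O(\eta^{-1}),\qquad\int_I|g_s|=O(|I|+1),\qquad\int_Ig_s=O(1).
\end{equation}

The function $\Phi(z)=\int g_s(p_s(z))\,d\nu(s)$ equals $1$ at all points within distance $\eta/(4+4A)$ of $F$. Let $Q'$ be the square of side $3\ell$ concentric with $Q$. Then
\begin{equation}
\label{Phi}
\eta^2N_1(F\cap Q)=O\Big(\int_{Q'}\Phi^2\Big),\qquad\int_{Q'}\Phi^2=\iint\Gamma(s,s')\,d\nu(s)\,d\nu(s'),
\end{equation}
where $\Gamma(s,s')=\int_{Q'}g_s(p_s(z))g_{s'}(p_{s'}(z))\,dz$. The first two bounds in (\ref{g bounds}) give $\Gamma(s,s')=O(\ell^2/\eta)$. For a second estimate, use the coordinates $y=u-sv$ and $v$, in which the integrand is $g_s(y)g_{s'}(y+(s-s')v)$. Here $y$ ranges over an interval of length $O(\ell)$, and for fixed $y$ the variable $v$ ranges over an interval. Integrating first in $v$ gives $\Gamma(s,s')=O(\ell/|s-s'|)$.

The pairs with $|s-s'|\le\ell^{-1/2}$ have $\nu\times\nu$ measure $O(\ell^{-\sigma/2})$. We use the first estimate for these pairs and the second for the others, and obtain
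$$\int_{Q'}\Phi^2=O(\eta^{-1}\ell^{2-\sigma/2}+\ell^{3/2}).$$
As $\sigma\le1$, this and (\ref{Phi}) prove (\ref{nonconcentration}).

Return to the original scale and suppose that $N_\delta(F)>\delta^{-D_0}$. After translating $F$, and multiplying both $F$ and $\delta$ by a factor between $\frac18$ and $\frac14$, we may assume that $F\subset[\frac14,\frac34]^2$ and that $\delta$ is a power of $\frac12$. This only affects implied constants. Let $X$ be the union of the dyadic squares of side $\delta$ that meet $F$. Their number $N$ is comparable to $N_\delta(F)$, and $|X|^{1/2}=\delta N^{1/2}$. If $B$ is a disc of this radius, then (\ref{nonconcentration}) gives
$$\frac{|X\cap B|}{|X|}=O(\eta^{-3}N^{-\sigma/4})=O(\delta^{2\kappa-3\gamma}),$$
which is at most $\delta^\kappa$ for small $\delta$. Since $\kappa\le\sigma$, Theorem \ref{projection thm} applies. As $N_\delta(p_s(X))=O(N_\delta(p_s(F)))$, it provides $s\in\supp\nu$ with $N=O(\delta^{2\gamma_0}N_\delta(p_s(F))^2)$. The proposition follows because $\gamma\le\gamma_0$.
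\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

The proof has three parts. The first concerns the unrounded powers of $q$. The second shows that the subset sums of each tail of the rounded sequence are eventually $K$-dense, with the same $K$ for all tails. The third passes from this to exact representations.

\subsection{Proof that sums of powers have exponentially small gaps}
Let
$$Y_\ell(q)=\Big\{\sum_{i=0}^{\ell-1}\epsilon_iq^i:\epsilon_i\in\{0,1\}\Big\}.$$

\begin{prop}
\label{powers}
For almost every $q\in(1,G)$ there exist $\varepsilon>0$ and $R>1$ such that, for all large $\ell$, the set $Y_\ell(q)$ is $q^{-\varepsilon\ell}$-dense in some interval of length $Rq^\ell$.
\end{prop}

We use the notation of Section \ref{branching}. Implied constants may depend on $\Lambda$, $\tau$, $R$ and $A$. Let $X_n(\lambda)=\{\pi_\lambda(w):w\in\{-1,1\}^n\}$, and define
$$H_n(\lambda,\varepsilon)=\{x\in W:\dist(x,X_n(\lambda))\ge\lambda^{(1+\varepsilon)n}\},\qquad h_n(\lambda,\varepsilon)=N_{\lambda^n}(H_n(\lambda,\varepsilon)).$$
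Both are non-decreasing in $\varepsilon$. Our aim is to show that $H_n(\lambda,\varepsilon)$ is eventually empty.

If $w$ has length $k-n$, then $\pi_\lambda(w)+\lambda^{k-n}X_n(\lambda)\subset X_k(\lambda)$. So lying in a gap is inherited along the tree: for $n\le k\le3n$ and every word $w$ of length $k-n$,
\begin{equation}
\label{inherit}
x\in H_k(\lambda,\varepsilon)\quad\Longrightarrow\quad\dist(T_{\lambda,w}(x),X_n(\lambda))\ge\lambda^{n+\varepsilon k}\ge\lambda^{(1+3\varepsilon)n}.
\end{equation}
We begin by showing that one gap forces many.

\begin{lemma}
\label{lower}
There exists $D_0\in(0,1]$ such that the following holds for almost every $\lambda\in\Lambda$, all large $n$ and all $\varepsilon>0$. If $k\in\{2n,2n+1\}$ and $H_k(\lambda,\varepsilon)\ne\emptyset$, then $h_n(\lambda,3\varepsilon)\ge\lambda^{-D_0n}$.
\end{lemma}

\begin{proof}
Consider the non-zero polynomials $f(z)=\sum_{i=1}^mc_iz^i$ with $c_i\in\{0,\pm2\}$. There are fewer than $3^m$ of them, and each has at most $m$ intervals of monotonicity. So the set of $\lambda$ at which one of them satisfies both $|f(\lambda)|\le10^{-m}$ and $|f'(\lambda)|\ge2^{-m}$ has measure at most $2m(3/5)^m$. By the Borel--Cantelli lemma, almost every $\lambda\in\Lambda$ lies in only finitely many of these sets. Fix such a $\lambda$.

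Define $c\in(0,1)$ by $10^{-c}=\max\Lambda$, and let $m=\lfloor cn\rfloor$ and $j=\lfloor m/(2L)\rfloor$. Starting from a point of $H_k(\lambda,\varepsilon)$, follow any admissible word of length $k-n-m$ to arrive at some $x\in W$. Apply Proposition \ref{tree} at $x$, choose one $\omega$ from each cylinder of length $j$, and truncate $d(\omega)$ after $m$ digits. This gives $2^j$ admissible words $w$. By (\ref{inherit}), each point $T_{\lambda,w}(x)$ belongs to $H_n(\lambda,3\varepsilon)$.

Let $w$ and $w'$ come from different cylinders, and let $f(z)=\pi_z(w)-\pi_z(w')$. For large $n$, (\ref{separation}) gives
$$|f'(\lambda)|\ge\lambda^{m/2}-O(m\lambda^m)\ge2^{-m}.$$
Hence
$$|T_{\lambda,w}(x)-T_{\lambda,w'}(x)|\ge|f(\lambda)|>10^{-m}\ge\lambda^n.$$
Thus $h_n(\lambda,3\varepsilon)\ge2^j\ge\lambda^{-j}$, and we may take $D_0=c/(3L)$.
\end{proof}

Let $\gamma$ be given by Proposition \ref{projection prop} for $\sigma=1/L$ and our constants $D_0$ and $A$. We call $D>0$ a \textit{covering exponent} if there exists $\varepsilon>0$ such that, for almost every $\lambda\in\Lambda$, we have $h_n(\lambda,\varepsilon)\le\lambda^{-Dn}$ for all large $n$. Since $W$ is bounded, $2$ is a covering exponent.

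\begin{lemma}
\label{upper}
If $D\in[D_0,2]$ is a covering exponent, then so is $D-\gamma/8$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ as in the definition. We may decrease it so that $\varepsilon\le\gamma/24$. Let $n$ be large, let $k\in\{2n,2n+1\}$, and put $m=k-n$. Define
$$Z_k=\big\{\lambda\in\Lambda:h_n(\lambda,\varepsilon)\le\lambda^{-Dn}\text{ and }h_k(\lambda,\varepsilon/4)>\lambda^{-(D-\gamma/8)k}\big\}.$$
By the Borel--Cantelli lemma, it is enough to prove that $\sum_k|Z_k|<\infty$.

Fix $\lambda_*\in Z_k$ and let
$$r=\lambda_*^{(1+2\varepsilon)n},\qquad\delta=\lambda_*^k/r,\qquad\Lambda_*=\Lambda\cap[\lambda_*-r,\lambda_*+r].$$
Then $\frac12\lambda_*^{(1-2\varepsilon)n}\le\delta\le\lambda_*^{(1-2\varepsilon)n}$. Also $\lambda^a=\lambda_*^a(1+O(nr))$ for $\lambda\in\Lambda_*$ and real $a$ with $|a|\le6n$. Given $x_*\in W$, consider the set
$$F=\Big\{\Big(\frac{x-x_*}{r},\frac{\lambda-\lambda_*}{r}\Big):\lambda\in\Lambda_*,\ x\in H_k(\lambda,\varepsilon/4),\ |x-x_*|\le r\Big\}\subset[-1,1]^2.$$
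We shall apply Proposition \ref{projection prop} to $F$ and the measure $\nu=\nu_{\lambda_*,x_*}$.

Let $s\in\supp\nu$. Then $s=s_{\lambda_*}(d)$ for some infinite word $d$ that is admissible for $x_*$ at the parameter $\lambda_*$. Write $d=we$, where $w$ has length $m$, and put
$$y_*=\pi_{\lambda_*}(e)=T_{\lambda_*,w}(x_*)\in[-R',R'].$$
Let $(u,v)\in F$ arise from $x$ and $\lambda$, and let $y=T_{\lambda,w}(x)$. The first two derivatives of $\lambda\mapsto\pi_\lambda(\cdot)$ are uniformly bounded on $\Lambda$. We may therefore compute $x-\pi_\lambda(d)$ in two ways:
\begin{align*}
x-\pi_\lambda(d)&=r(u-sv)+O(r^2),\\
x-\pi_\lambda(d)&=\lambda^m(y-\pi_\lambda(e))=\lambda^m(y-y_*)+O(\lambda^mr).
\end{align*}
In particular $\lambda^m(y-y_*)=O(r)$. Hence $y-y_*=O(\lambda_*^{2\varepsilon n})$, and since $R'<R$ we have $y\in W$ for large $n$. Replacing $\lambda^m$ by $\lambda_*^m$ changes $\lambda^m(y-y_*)$ by $O(nr^2)$. On dividing by $r$ we find that
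\begin{equation}
\label{linear}
p_s(u,v)=\phi(y)+O(\lambda_*^n),\qquad\text{where }\phi(y)=\lambda_*^m(y-y_*)/r.
\end{equation}
The affine map $\phi$ does not depend on $(u,v)$, and it sends intervals of length $\lambda_*^n$ to intervals of length $\delta$.

Each point of $X_n(\lambda_*)$ is within $O(r)$ of $X_n(\lambda)$. So by (\ref{inherit}),
$$\dist(y,X_n(\lambda_*))\ge\lambda^{(1+3\varepsilon/4)n}-O(r)\ge\lambda_*^{(1+\varepsilon)n}.$$
Thus $y$ belongs to the set $H=H_n(\lambda_*,\varepsilon)$. By (\ref{linear}), the whole of $p_s(F)$ lies within $O(\lambda_*^n)$ of $\phi(H)$. We draw two conclusions from this.

The first is that $N_\delta(p_s(F))=O(\lambda_*^{-Dn})$, because $\lambda_*\in Z_k$.

The second is that $p_s(F)$ has the required gaps. Consider a closed interval of length $A\lambda_*^n$ with centre $z$. If $|z|\le M_{\lambda_*}$, then truncating an expansion of $z$ shows that the interval contains a point of $X_n(\lambda_*)$. Otherwise $\dist(z,W)\ge M_{\lambda_*}-R$, which is bounded away from zero on $\Lambda$. In both cases the interval contains a point at distance at least $\lambda_*^{(1+\varepsilon)n}$ from $H$. Therefore every closed interval of length $A\delta$ contains a point whose distance from $p_s(F)$ is at least
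$$\lambda_*^{\varepsilon n}\delta-O(\lambda_*^n)\ge\tfrac12\lambda_*^{\varepsilon n}\delta\ge\delta^{1+\gamma}.$$

Proposition \ref{projection prop} now applies. Since $\gamma\le D_0\le D$, it gives
$$N_\delta(F)=O(\delta^\gamma\lambda_*^{-2Dn}).$$
Let $x_*$ run through $O(1/r)$ points of $W$ that are $r$-dense in $W$. We see that the set
$$\{(x,\lambda):\lambda\in\Lambda_*,\ x\in H_k(\lambda,\varepsilon/4)\}$$
is covered by $O(r^{-1}\delta^\gamma\lambda_*^{-2Dn})$ squares of side $\delta r=\lambda_*^k$. Let $V(\lambda)$ be the number of these squares that meet $\mathbb R\times\{\lambda\}$. Then $h_k(\lambda,\varepsilon/4)\le2V(\lambda)$ on $\Lambda_*$. Using $r^{-2}\lambda_*^k\le\lambda_*^{-4\varepsilon n}$ and $\delta^\gamma\le\lambda_*^{(\gamma-2\varepsilon)n}$, we obtain
$$\int V(\lambda)\,d\lambda=O\big(r\lambda_*^{(\gamma-6\varepsilon-2D)n}\big).$$
On $Z_k\cap\Lambda_*$ the function $V$ is at least a positive constant times $\lambda_*^{(\gamma/4-2D)n}$. Markov's inequality gives
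$$|Z_k\cap\Lambda_*|=O\big(r\lambda_*^{(3\gamma/4-6\varepsilon)n}\big)=O\big(r(\max\Lambda)^{\gamma n/2}\big).$$
By the Vitali covering lemma, $Z_k$ can be covered by intervals $[\lambda_*-r,\lambda_*+r]$, with $\lambda_*\in Z_k$ and $r=r(\lambda_*)$ as above, whose total length is $O(1)$. Hence $|Z_k|=O((\max\Lambda)^{\gamma n/2})$, which is summable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{powers}]
Start from $D=2$ and apply Lemma \ref{upper} finitely many times. We reach a covering exponent $D<D_0$, with some associated $\varepsilon_0>0$. Put $\varepsilon=\varepsilon_0/3$. By Lemma \ref{lower}, for almost every $\lambda\in\Lambda$ the set $H_\ell(\lambda,\varepsilon)$ is empty for all large $\ell$. So $X_\ell(\lambda)$ is $\lambda^{(1+\varepsilon)\ell}$-dense in $[-R,R]$, and $R>1$ by (\ref{constants}). For $q=1/\lambda$, the set $Y_\ell(q)$ is a translate of $\frac12q^\ell X_\ell(\lambda)$. Since countably many intervals $\Lambda$ cover $(1/G,1)$, the proposition follows.
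\end{proof}

\subsection{Proof that all tails have uniformly bounded gaps}
\label{tails}
Let $\mathcal Q_0$ be the set of $q\in(1,G)$ that satisfy the conclusion of Proposition \ref{powers}, and for which each power $\beta=q^k$, $k\ge1$, satisfies the conclusion of Lemma \ref{EK}. This set has full measure. Fix $q\in\mathcal Q_0$, $t>0$ and $B\ge1$, and let $(a_n)$ be any sequence of non-negative integers with
\begin{equation}
\label{rounding}
|a_n-tq^n|\le B\qquad\text{for all }n.
\end{equation}

\begin{lemma}
\label{coarse}
There exists $C_1$ such that, for all large $n$, the set $P[n,\infty)$ is $C_1n$-dense in some half-line $[z,\infty)$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ and $R$ from Proposition \ref{powers} and let $\ell=\lceil n/\varepsilon\rceil$. The set $tq^nY_\ell(q)$ is $t$-dense in an interval of length $Rtq^{n+\ell}$. For large $n$ this length exceeds $a_{n+\ell}$. By (\ref{rounding}), the set $P[n,n+\ell)$ is therefore $(t+B\ell)$-dense in an interval $[z,z+a_{n+\ell}]$.

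Since $a_{i+1}\le2a_i$ for large $i$, Lemma \ref{gap lemma} gives $P[n+\ell,\infty)+[0,a_{n+\ell}]=[0,\infty)$. So $P[n,\infty)$ is $(t+B\ell)$-dense in $[z,\infty)$.
\end{proof}

We correct the error $C_1n$ by means of the terms with index less than $n$. For this we need just one long interval in which their subset sums are well distributed.

\begin{lemma}
\label{stretch}
There exists $K\in\mathbb N$ with the following property. For every $n_0$ there are infinitely many $n$ such that $P[n_0,n)$ is $K$-dense in some interval of length $n^2$.
\end{lemma}

\begin{proof}
The inequality $q<G$ is equivalent to $\frac1{q-1}-\frac1q>1$. So we may fix $k\ge2$ such that
\begin{equation}
\label{k choice}
\frac1{q-1}-\frac1{q(1-q^{-k})}>1\qquad\text{and}\qquad\frac{q^{1-k}}{1-q^{-k}}<\frac12.
\end{equation}
Let $\rho$ be given by Lemma \ref{EK} for $\beta=q^k$, and let $\theta_0=\min\{\frac12,\frac{\rho}{2B}\}$. We use the convention $\widehat f(\theta)=\int f(x)e^{-2\pi i\theta x}\,dx$. Choose a strictly positive Schwartz function $\psi$ with integral $1$ such that $\widehat\psi$ is supported in $[-\theta_0,\theta_0]$. For example, take a suitable multiple of $|\chi|^2$ convolved with a Gaussian, where $\widehat\chi\ne0$ is smooth and supported in $[-\theta_0/2,\theta_0/2]$.

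Choose an integer $K\ge2$ with $\int x^2\psi(x)\,dx<(K-1)^2$. Let $\varphi$ be the positive multiple of $((K-1)^2-x^2)\psi(x)$ that has integral $1$. Then $\widehat\varphi$ is also supported in $[-\theta_0,\theta_0]$, and
\begin{equation}
\label{kernels}
\varphi(x)\le0\text{ for }|x|\ge K-1,\qquad\widehat\varphi(\theta)-\widehat\psi(\theta)=O(|\theta|).
\end{equation}
Note that $K$ has been chosen independently of $n_0$. From now on constants may depend on $n_0$, and $n$ is a large multiple of $k$.

We divide the indices in $[n_0,n)$ into two classes. Let $U$ be the set of subset sums of the $a_i$ with $k\nmid i$, and let $S=\max U$. Let $\mu$ be the distribution of $\sum_{k\mid i}\epsilon_ia_i$, where the $\epsilon_i\in\{0,1\}$ are independent and unbiased, and let $S'=\max\supp\mu$. The first inequality in (\ref{k choice}), together with (\ref{rounding}), shows that there is a constant $K_0$ with
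$$a_i\le K_0+\sum_{n_0\le j<i,\ k\nmid j}a_j\qquad\text{for all }i\ge n_0.$$
By Lemma \ref{gap lemma}, the set $U$ is $K_0$-dense in $[0,S]$. The second inequality in (\ref{k choice}) gives $S'\le a_{n-1}/2\le S/2$ for large $n$.

We claim that for some $c_1>0$ and all large $n$,
\begin{equation}
\label{decay}
|\theta\,\widehat\mu(\theta)|\le e^{-c_1n}\qquad\text{for }|\theta|\le\theta_0.
\end{equation}
This is clear for $|\theta|\le q^{-n/2}$. Otherwise let $j_0$ be the integer for which $\xi=|\theta|t\beta^{j_0}$ lies in $[1,\beta)$. Then $-O(1)\le j_0\le n/(2k)+O(1)$. Apply Lemma \ref{EK} with $m=n/k-j_0$. It shows that $\|\theta tq^{kj}\|\ge\rho$ for at least $cn/(3k)$ integers $j\in[j_0,n/k)$. All but $O(1)$ of these satisfy $kj\ge n_0$, and then $\|\theta a_{kj}\|\ge\rho/2$ by (\ref{rounding}). Since $|\widehat\mu(\theta)|=\prod_{k\mid i}|\cos(\pi\theta a_i)|$, the claim follows.

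Let $\mathfrak m$ be the convolution of $\mu$ with the counting measure on $U$. It is supported in $P[n_0,n)$. As $U$ is a set of integers in $[0,S]$, Plancherel's theorem, (\ref{kernels}) and (\ref{decay}) give
\begin{equation}
\label{plancherel}
\int|\mathfrak m*(\varphi-\psi)|^2=O\Big(e^{-2c_1n}\int_{-1/2}^{1/2}\Big|\sum_{u\in U}e^{-2\pi i\theta u}\Big|^2d\theta\Big)=O(e^{-2c_1n}S).
\end{equation}

Let $E=\{x\in[S',S]:\dist(x,P[n_0,n))\ge K-1\}$. On $E$ we have $\mathfrak m*\varphi\le0$. On the other hand, if $x\in[S',S]$ and $y\in\supp\mu$, then $x-y$ is within $K_0$ of $U$. So
$$\mathfrak m*\psi(x)\ge\min_{[-K_0,K_0]}\psi>0\qquad\text{for }x\in[S',S].$$
By (\ref{plancherel}) we conclude that $|E|=O(e^{-2c_1n}S)$.

For large $n$ the interval $[S',S]$ contains at least $S/(3n^2)$ disjoint intervals of length $n^2$, and so one of them, say $I$, satisfies $|E\cap I|<1$. If some $x\in I$ were at distance more than $K$ from $P[n_0,n)$, then $E$ would contain $I\cap[x-1,x+1]$, which has measure at least $1$. Hence $P[n_0,n)$ is $K$-dense in $I$.
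\end{proof}

\begin{prop}
\label{uniform}
For every $n_0$, the set $P[n_0,\infty)$ is $K$-dense in some half-line $[z,\infty)$.
\end{prop}

\begin{proof}
Take a large $n>2C_1$ as in Lemma \ref{stretch}, and let $I$ be the corresponding interval of length $n^2$. By Lemma \ref{coarse}, for every large $x$ there exists $p\in P[n,\infty)$ such that $x-p$ is within $C_1n$ of the centre of $I$. Then $x-p\in I$, so $x-p$ is within $K$ of $P[n_0,n)$.
\end{proof}

\subsection{Proof that congruences are the only obstruction}
We keep the assumptions of Section \ref{tails}. Let $g_n=\gcd\{a_i:i\ge n\}$. Then $g_n$ divides $g_{n+1}$, and $g_n\le2K$ by Proposition \ref{uniform}. So $g_n$ is eventually equal to a constant $g$, which is the largest integer that divides all but finitely many terms. The next proof uses a pairing argument of the type introduced by Folkman \cite{Folkman}.

\begin{prop}
\label{multiples}
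For every $n_0$, the set $P[n_0,\infty)$ contains all sufficiently large multiples of $g$. Consequently $(a_n)$ is complete if and only if $P[1,\infty)$ meets every residue class modulo $g$.
\end{prop}

\begin{proof}
We may increase $n_0$ so that $g_{n_0}=g$. By Proposition \ref{uniform}, each tail of the sequence has two subset sums whose difference lies in $[1,4K+1]$. These sums involve only finitely many terms. So there exist $h\ge1$ and infinitely many disjoint finite blocks of indices in $[n_0,\infty)$, each having two subset sums that differ by exactly $h$. Clearly $g$ divides $h$.

The residue classes modulo $h$ that contain infinitely many terms generate a subgroup $g'\mathbb Z/h\mathbb Z$, where $g\mid g'\mid h$. All but finitely many terms are divisible by $g'$, so $g'=g$. Hence there exists $n_1$ such that $P[n_0,n_1)$ represents every multiple of $g$ modulo $h$. Let $M=\max P[n_0,n_1)$, and choose $N$ with $Nh\ge M+2K$.

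Using $N$ of our blocks that lie beyond $n_1$, we find $n_2$ and a multiple $z$ of $g$ such that
$$\{z,z+h,\dots,z+Nh\}\subset P[n_1,n_2).$$
Then $P[n_0,n_2)$ contains every multiple of $g$ in the interval $I=[z+M,z+Nh]$, whose length is at least $2K$. If $x$ is a large multiple of $g$, Proposition \ref{uniform} provides $p\in P[n_2,\infty)$ with $x-p\in I$. As $g$ divides $x-p$, we conclude that $x\in P[n_0,\infty)$.

For the last statement, suppose that $P[1,\infty)$ meets every class modulo $g$. Then so does $P[1,n_0)$ for some $n_0$, and adding $P[n_0,\infty)$ gives all large integers. The converse is clear.
\end{proof}

It remains to bound $g$ when $a_n=\lfloor tq^n\rfloor$.

\begin{lemma}
\label{six}
There are only countably many $q\in(1,G)$ for which there exist $t>0$ and an integer $g\ge7$ dividing all but finitely many terms of $S(t,q)$.
\end{lemma}

\begin{proof}
Write $tq^n=a_n+e_n$ with $0\le e_n<1$. As $n\to\infty$,
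$$a_{n+2}-\frac{a_{n+1}^2}{a_n}=-e_{n+2}+2qe_{n+1}-q^2e_n+o(1).$$
For large $n$ this lies in $[-1-G^2,2G]$, an interval of length $(1+G)^2<7$. So if $g\ge7$, then $a_{n+2}$ is determined by $g$, $a_n$ and $a_{n+1}$ for all large $n$. It follows that $q=\lim a_{n+1}/a_n$ is determined by a triple of integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Q$ be obtained from $\mathcal Q_0$ by removing the countable set of Lemma \ref{six}. Let $q\in\mathcal Q$ and $t>0$. The sequence $S(t,q)$ satisfies (\ref{rounding}) with $B=1$, and it has $g\le6$, so $g$ divides $60$. If its subset sums meet every class modulo $60$, then they meet every class modulo $g$, and it is complete by Proposition \ref{multiples}. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
By theorems of Koksma and Weyl \cite[Chapter~1, Section~4]{KN}, the sequence $(tq^n/60)$ is uniformly distributed modulo $1$ for almost every $q>1$ when $t>0$ is fixed, and for almost every $t>0$ when $q>1$ is fixed. Whenever this holds, infinitely many terms of $S(t,q)$ are congruent to $1$ modulo $60$. The subset sums then meet every class modulo $60$, and Theorem \ref{main} applies.
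\end{proof}

\section{General results}
\label{general}

We record two further consequences of the proof.

\subsection{Arbitrary roundings}
The floor function played no part before Lemma \ref{six}, and the set $\mathcal Q_0$ depends neither on $t$ nor on the errors in (\ref{rounding}). Proposition \ref{multiples} therefore gives the following theorem.

\begin{thm}
\label{roundings}
For almost every $q\in(1,G)$ the following holds for every $t>0$ and every sequence of non-negative integers with $a_n=tq^n+O(1)$.
\begin{itemize}
\item The subset sums of $(a_n)$ contain an infinite arithmetic progression.
\item The sequence is complete if and only if its subset sums meet every residue class to every modulus.
\item Every tail of the sequence is complete if and only if no prime divides all but finitely many terms.
\end{itemize}
\end{thm}

\subsection{The set of counterexamples to Graham's conjecture}
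Van Doorn \cite{vD} observed that a sufficiently long run of consecutive subset sums certifies completeness for a whole region of parameters. By Corollary \ref{main cor}, such certificates exist almost everywhere.

\begin{thm}
\label{closed}
There is an open subset of $(0,\infty)\times(1,G)$, of full measure, on which $S(t,q)$ is complete. In particular, the counterexamples to Graham's conjecture form a nowhere dense set.
\end{thm}

\begin{proof}
The set of pairs for which $S(t,q)$ is complete is a Borel set. So by Corollary \ref{main cor} and Fubini's theorem, for almost every pair $(t,q)$ the sequence $(a_n)=S(t,q)$ is complete and none of the numbers $tq^n$ is an integer. We show that completeness holds in a neighbourhood of any such pair.

Suppose that every integer at least $T$ is a subset sum. Choose $r$ so large that
$$a_r\ge5,\qquad a_r+T\le a_{r+1},\qquad a_{r+1}+T\le2a_r.$$
The sequence is non-decreasing, so for each $n$ the integers in $[T,a_n)$ belong to $P[1,n)$. Hence $P[1,r+1)$ contains the integers in $[T,a_{r+1})$ and those in $[T+a_r,2a_r)$. In particular, it contains the integers in $[T,T+a_{r+1})$.

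If $(t',q')$ is close enough to $(t,q)$, then $(a_n')=S(t',q')$ has the same first $r+1$ terms as $(a_n)$. Also $a'_{n+1}\le G(a'_n+1)\le2a'_n$ for $n\ge r$. By induction on $n\ge r$, the subset sums of $a_1',\dots,a_n'$ contain all the integers in $[T,T+a'_{n+1})$. So $S(t',q')$ is complete.
\end{proof}

\section{Open questions}
\label{open}

Our results leave the following questions unanswered.
\begin{itemize}
\item Is it true that, for almost every $q\in(1,G)$, the sequence $S(t,q)$ is complete for all $t>0$? By Theorem \ref{roundings} and Lemma \ref{six}, this amounts to showing that, for almost every such $q$, there are no $t>0$ and $p\in\{2,3,5\}$ such that $p$ divides every term of $S(t,q)$. The case $p=2$ is a metric form of Mahler's problem on $Z$-numbers \cite{Mahler}.
\item Does the conclusion of Theorem \ref{main} hold for $q=3/2$?
\item Does the set of $q\in(1,G)$ for which the conclusion of Theorem \ref{main} fails have Hausdorff dimension zero? Is it countable?
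\item Is there any $q\in(1,G)$ for which $S(t,q)$ is incomplete for a set of $t$ of positive measure?
\end{itemize}

\end{document}
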